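\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Damping and Spectral Assignment]{Optimal Damping and Spectral Assignment for Linear Oscillators via Dirac-Type Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Freitas--Lancaster problem of minimizing the spectral abscissa of $\ddot u+R\dot u+Ku=0$ over real symmetric damping matrices $R$. For every $K>0$, the best decay rate is the geometric mean of the undamped frequencies $\omega_1\le\dots\le\omega_n$. We also describe all optimal dampings.

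In addition, we determine which spectra a damping matrix can produce in the two classical regimes. For underdamped systems the answer is given by Weyl's inequalities. For overdamped systems it is given by Horn's inequalities for products of positive matrices.

The case $R\ge0$ is studied separately. Here the decay rate is at most $\omega_1\cot(\pi/(4n))$, and this constant is sharp. The geometric mean is still attained, for every $n$, if $\omega_n\le\sqrt3\,\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the system of $n$ coupled oscillators
\begin{equation}\label{1.1}
\ddot u(t)+R\dot u(t)+Ku(t)=0,\quad t\ge0.
\end{equation}
The stiffness matrix $K>0$, with eigenvalues $\omega_1^2\le\dots\le\omega_n^2$, is given, and the damping matrix $R$ is at our disposal. (A positive definite mass matrix can be removed by a congruence.) We write
\begin{equation}\label{1.2}
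p_R(\lambda)=\det\big(\lambda^2+\lambda R+K\big)=\prod_{l=1}^{2n}(\lambda+z_l),\qquad \mu(R)=\min_l\Re(z_l).
\end{equation}
Thus $\mu(R)$ is the exponential decay rate of \eqref{1.1}, and $-\mu(R)$ is its spectral abscissa.

If $R$ commutes with $K$, then $\mu(R)\le\omega_1$. In general, $p_R(0)=\det K$ gives
\begin{equation}\label{1.3}
\mu(R)\le g:=(\omega_1\cdots\omega_n)^{1/n}.
\end{equation}
The problem of maximizing $\mu(R)$ was studied by Freitas and Lancaster \cite{FL99}, who obtained \eqref{1.3} and showed that it is attained in special cases. To our knowledge, attainment for arbitrary frequencies has remained open. The problem is the finite-dimensional counterpart of the optimal damping problem for the string \cite{CZ94}, \cite{CC01}.

Our first principal result is that
\begin{equation}\label{1.4}
\max\{\mu(R)\,|\,R\text{ real symmetric}\}=g\quad\text{for every }K>0.
\end{equation}
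Its proof can be phrased in terms of a result of Gesztesy, Goldstein, Holden, and Teschl \cite{GGHT12}: for \emph{every} factorization $K=A^*A$, the generator of \eqref{1.1} is unitarily equivalent to $-iQ_{A,R}$, where $Q_{A,R}$ is the Dirac-type operator
\begin{equation}\label{1.5}
Q_{A,R}=\begin{pmatrix}-iR&A^*\\A&0\end{pmatrix}.
\end{equation}
We treat the factor $A$ as a design variable. For $R=A+A^*$ the operator $Q_{A,R}$ is block triangular, and the spectrum of \eqref{1.1} can be read off from that of $A$. The stiffness matrix prescribes only the singular values of $A$.

This leads to the wider inverse problem of describing all polynomials $p_R$ for a given $K$. Our second principal result solves it for underdamped and for overdamped systems. In the overdamped case we show that the slow decay exponents $\alpha$ and the fast decay exponents $\beta$ can be prescribed precisely when $K$ is similar to a product of two positive matrices with spectra $\alpha$ and $\beta$.

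Section \ref{s2} contains the Dirac-type reduction and two tools. Section \ref{s3} proves \eqref{1.4}. Section \ref{s4} treats underdamped systems and removes nonreal eigenvalues from the general inverse problem. Section \ref{s5} shows that the general answer is governed by linear inequalities between logarithms, and identifies these inequalities in the overdamped case. Section \ref{s6} deals with $R\ge0$. Appendix \ref{sA} states the published theorems that we use. Two matters are not settled here: the exact optimum under the constraint $R\ge0$ when the frequencies are widely spread, and the explicit list of inequalities for real spectra that are neither underdamped nor overdamped.

We close with some notation. The scalar product $(\cdot,\cdot)$ on $\bbC^n$ is linear in the second factor. A scalar stands for the corresponding multiple of the identity matrix. The spectrum, transpose, and adjugate of a matrix $T$ are denoted by $\sigma(T)$, $T^\top$, and $\adj T$. Eigenvalues are repeated according to algebraic multiplicity.

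\section{Dirac-Type Operators and Factorizations of the Stiffness Matrix}\label{s2}

The following assumption is in force throughout the paper.

\begin{hypothesis}\label{h2.1}
Let $K$ be a real symmetric $n\times n$ matrix with eigenvalues $k_j=\omega_j^2$, where $0<\omega_1\le\dots\le\omega_n$, and define $g$ by \eqref{1.3}.
\end{hypothesis}

We abbreviate $M_R(\lambda)=\lambda^2+\lambda R+K$. Let $G_R(f_0,f_1)=(f_1,-Kf_0-Rf_1)$ be the generator of \eqref{1.1}, acting in $\bbC^n\oplus\bbC^n$ with the energy norm $[(f_0,Kf_0)+\|f_1\|^2]^{1/2}$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1} and let $A$ be an $n\times n$ matrix with $A^*A=K$.\\
$(i)$ $G_R$ is unitarily equivalent to $-iQ_{A,R}$, and $\det(\lambda+iQ_{A,R})=p_R(\lambda)$.\\
$(ii)$ If $R=A+A^*$, then $iQ_{A,R}$ is unitarily equivalent to $\left(\begin{smallmatrix}A&R\\0&A^*\end{smallmatrix}\right)$. In particular,
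\begin{equation}\label{2.1}
p_{A+A^*}(\lambda)=\det(\lambda+A)\det(\lambda+A^*).
\end{equation}
\end{lemma}
\begin{proof}
Item $(i)$ is the finite-dimensional case of \cite[Theorem 4.5]{GGHT12}. The unitary map is $(f_0,f_1)\mapsto(f_1,-iAf_0)$, and the determinant is computed by taking a Schur complement. For item $(ii)$, let $W=2^{-1/2}\left(\begin{smallmatrix}1&1\\i&-i\end{smallmatrix}\right)$. Multiplying out gives $iQ_{A,R}W=W\left(\begin{smallmatrix}A&R\\0&A^*\end{smallmatrix}\right)$.
\end{proof}

The next lemma identifies the dampings covered by Lemma \ref{l2.2}\,$(ii)$. Its second item is a classical factorization result (cf.\ \cite{GLR82}). We include the proof because the first item is needed later.

\begin{lemma}\label{l2.3}
Let $K>0$ and $R=R^*$.\\
$(i)$ Suppose $M_R(-z)v=0$ with $\|v\|=1$, and either $z\notin\bbR$ or $M_R\ge0$ on $\bbR$. Then, with respect to $\bbC v\oplus v^\perp$,
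\begin{equation}\label{2.2}
M_R(\lambda)=\begin{pmatrix}\lambda+\bar z&0\\w&1\end{pmatrix}\begin{pmatrix}1&0\\0&M_1(\lambda)\end{pmatrix}\begin{pmatrix}\lambda+z&w^*\\0&1\end{pmatrix},
\end{equation}
where $w\in v^\perp$ and $M_1(\lambda)=\lambda^2+\lambda R_1+K_1$ with $R_1=R_1^*$ and $K_1>0$.\\
$(ii)$ $M_R\ge0$ on $\bbR$ if and only if $R=A+A^*$ for some $A$ with $A^*A=K$.
\end{lemma}
\begin{proof}
$(i)$ The real monic quadratic polynomial $(v,M_R(\lambda)v)$ vanishes at $-z$. Under either assumption it equals $(\lambda+z)(\lambda+\bar z)$. The component of $M_R(\lambda)v$ in $v^\perp$ is affine in $\lambda$ and vanishes at $-z$, so it has the form $(\lambda+z)w$. Defining $M_1$ as the lower right block of $M_R$ minus $ww^*$ gives \eqref{2.2}. Taking $\lambda=0$ shows that $K_1>0$.

$(ii)$ If $R=A+A^*$ and $A^*A=K$, then $M_R(\lambda)=(\lambda+A)^*(\lambda+A)\ge0$ for real $\lambda$. Conversely, let $M_R\ge0$ on $\bbR$ and apply $(i)$ to any zero of $p_R$. Then $M_1\ge0$ on $\bbR$. By induction on $n$, $M_1(\lambda)=(\lambda+A_1^*)(\lambda+A_1)$, and one can take $A=\left(\begin{smallmatrix}z&w^*\\0&A_1\end{smallmatrix}\right)$.
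\end{proof}

The last lemma of this section lets us work with complex matrices and pass to limits.

\begin{lemma}\label{l2.4}
Assume Hypothesis \ref{h2.1} and let $R=R^*$.\\
$(i)$ There is a real symmetric $R'$ such that $M_{R'}(\lambda)$ and $M_R(\lambda)$ have the same eigenvalues for all $\lambda\in\bbR$. In particular, $p_{R'}=p_R$.\\
$(ii)$ If $p_R(\lambda)=\lambda^{2n}+a_1\lambda^{2n-1}+a_2\lambda^{2n-2}+\cdots$, then
\begin{equation}\label{2.3}
\tr(R^2)=a_1^2-2a_2+2\tr K.
\end{equation}
\end{lemma}
\begin{proof}
By Theorem \ref{tA.3}, there are real symmetric $R',K'$ with $\det(x+yR+zK)=\det(x+yR'+zK')$ identically. Then $K'$ has the same eigenvalues as $K$, and an orthogonal conjugation makes $K'=K$. This proves $(i)$. Item $(ii)$ follows from $a_1=\tr R$ and $a_2=\tr K+[(\tr R)^2-\tr(R^2)]/2$.
\end{proof}

\section{The Optimal Decay Rate. The Case of Self-Adjoint Damping}\label{s3}

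We can now solve the Freitas--Lancaster problem.

\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.1}.\\
$(i)$ Every complex matrix $R$ satisfies $\mu(R)\le g$, with equality if and only if $p_R(\lambda)=(\lambda+g)^{2n}$.\\
$(ii)$ There is a real symmetric $R$ with $\mu(R)=g$.\\
$(iii)$ The self-adjoint matrices with $\mu(R)=g$ are precisely the matrices $R=A+A^*$ with $A^*A=K$ and $\sigma(A)=\{g\}$.
\end{theorem}
\begin{proof}
Item $(i)$ follows from $\prod_l|z_l|=g^{2n}$ and $|z_l|\ge\Re(z_l)\ge\mu(R)$.

For $(ii)$, by \eqref{2.1} it suffices to find a real $A$ with $A^\top A=K$ and $\sigma(A)=\{g\}$. We use induction on $n$, the case $n=1$ being clear. Since $k_1\le g^2\le k_n$, there is a real unit vector $v$ with $(v,Kv)=g^2$. With respect to $\bbR v\oplus v^\perp$, write
\begin{equation}\label{3.1}
K=\begin{pmatrix}g^2&gw^\top\\gw&K_1+ww^\top\end{pmatrix}.
\end{equation}
Then $K_1>0$ and $\det K_1=g^{2(n-1)}$. Hence $K_1=A_1^\top A_1$ with $\sigma(A_1)=\{g\}$, and $A=\left(\begin{smallmatrix}g&w^\top\\0&A_1\end{smallmatrix}\right)$ has the required properties.

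For $(iii)$, let $R=R^*$ and $\mu(R)=g$. By $(i)$, $M_R(\lambda)$ is invertible for real $\lambda\ne-g$. It is positive for large $|\lambda|$, so $M_R\ge0$ on $\bbR$. Lemma \ref{l2.3}\,$(ii)$ and \eqref{2.1} show that $R$ has the stated form. The converse follows from \eqref{2.1}.
\end{proof}

\begin{example}\label{e3.2}
Consider a chain of $n$ unit masses and unit springs, fixed at one end and free at the other. Then $K=A^\top A$, where $(Ax)_j=x_j-x_{j-1}$ and $x_0=0$. Since $\sigma(A)=\{1\}$, the damping
\[
R=A+A^\top=K+e_ne_n^\top
\]
is optimal, with $\mu(R)=1$. It consists of a unit dashpot parallel to each spring and one more at the free end. A damping that commutes with $K$ gives at most $\omega_1=2\sin(\pi/(4n+2))$.
\end{example}

\begin{remark}\label{r3.3}
$(i)$ The matrix $A$ built from \eqref{3.1} is not new. Its existence is a case of Horn's theorem \cite{Ho54}, and it is known as the geometric mean decomposition \cite{JHL05}. What is added here is its use as the factor in \eqref{1.5}. The nonuniqueness of that factor is noted in \cite[Remark 3.9]{GGHT12}, and dampings that are functions of $|A|$ are analyzed in \cite[Example 4.8]{GGHT12}.\\
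$(ii)$ The coalescence of eigenvalues at minimizers of the spectral abscissa is studied in \cite{BLO01}. A first-order analog of \eqref{1.4}, with an arithmetic mean, appears in \cite{LNP13}. For the average total energy criterion, by contrast, a commuting damping is optimal \cite{CNRV04}.
\end{remark}

\section{Spectral Assignment. The Underdamped Case}\label{s4}

Let $\cP$ be the manifold of pairs $(k,p)$, where $k\in(0,\infty)^n$ and $p$ is a real monic polynomial of degree $2n$ with $p(0)=k_1\cdots k_n$. We call $(k,p)$ \emph{realizable} if $p=p_R$ for $K=\diag(k)$ and some self-adjoint $R$. By Lemma \ref{l2.4}, $R$ can then be chosen real, and the set of realizable pairs is closed in $\cP$.

We say that \eqref{1.1} is \emph{underdamped} if $M_R\ge0$ on $\bbR$. This is automatic if $R=R^*$ and $p_R$ has no real zeros.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.1} and let $z_1,\dots,z_n\in\bbC$ with $|z_1|\le\dots\le|z_n|$. There is a real symmetric $R$ for which \eqref{1.1} is underdamped and $p_R(\lambda)=\prod_{j=1}^n(\lambda+z_j)(\lambda+\bar z_j)$ if and only if
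\begin{equation}\label{4.1}
\prod_{j=1}^r|z_j|\ge\prod_{j=1}^r\omega_j,\quad1\le r<n,\qquad\prod_{j=1}^n|z_j|=\prod_{j=1}^n\omega_j.
\end{equation}
\end{theorem}
\begin{proof}
Given such an $R$, Lemma \ref{l2.3}\,$(ii)$ yields $R=A+A^*$, where $A$ has the singular values $\omega_j$. By \eqref{2.1}, the eigenvalues of $A$ have the moduli $|z_j|$. Hence \eqref{4.1} holds by Theorem \ref{tA.1}.

Conversely, \eqref{4.1} and Theorem \ref{tA.1} provide a matrix $A$ with singular values $\omega_j$ and eigenvalues $z_j$. After a unitary conjugation, $A^*A=K$. Then $R=A+A^*$ has the required properties, and Lemma \ref{l2.4}\,$(i)$ replaces it by a real matrix.
\end{proof}

For general $p$, the nonreal zeros can be removed one pair at a time.

\begin{theorem}\label{t4.2}
Let $n\ge2$ and $(k,p)\in\cP$ with $k_1\le\dots\le k_n$. Suppose $p=(\lambda+z)(\lambda+\bar z)p_1$ with $z\notin\bbR$. Then $(k,p)$ is realizable if and only if $(k',p_1)$ is realizable for some $k'\in(0,\infty)^{n-1}$ with
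\begin{equation}\label{4.2}
k_j\le k'_j\le k_{j+1},\quad1\le j\le n-1.
\end{equation}
\end{theorem}
\begin{proof}
If $p=p_R$, then \eqref{2.2} gives $\det M_1=p_1$. At $\lambda=0$ it shows that $K_1^{-1}$ is the compression of $K^{-1}$ to $v^\perp$. Cauchy's interlacing theorem gives \eqref{4.2} for the eigenvalues of $K_1$.

Conversely, let $M_1$ realize $(k',p_1)$. By the converse of the interlacing theorem \cite{FP57}, there is a matrix $\widetilde K>0$ with eigenvalues $k$ whose inverse has the lower right block $K_1^{-1}$. Its upper left entry is $\det\widetilde K/\det K_1=|z|^2$. Write its lower left block as $zw$. The right-hand side of \eqref{2.2} is then a monic self-adjoint pencil with constant term $\widetilde K$ and determinant $p$.
\end{proof}

\section{Spectral Assignment. The Overdamped Case}\label{s5}

In this section $K=\diag(k)$ is allowed to vary, and $R=R^*$. We consider the map
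\[
\Phi(k,R)=(k,p_R)\in\cP.
\]
The pair $(k,R)$ is called \emph{irreducible} if $K$ and $R$ have no common invariant subspace other than $\{0\}$ and $\bbC^n$.

\begin{lemma}\label{l5.1}
If $(k,R)$ is irreducible and $p_R$ has simple zeros, then $\Phi$ is a submersion at $(k,R)$.
\end{lemma}
\begin{proof}
Write $M=M_R$ and $p=p_R$. The derivative of $p_R$ in the direction $X=X^*$ is $\lambda\tr(X\adj M(\lambda))$. We must show that the polynomials $\tr(X\adj M)$ exhaust the real polynomials of degree at most $2n-2$.

Suppose not. Then a nonzero linear functional $\ell$ on the complex polynomials of degree at most $2n-2$ annihilates every entry of $\adj M$. If $\lambda_1,\dots,\lambda_{2n}$ are the zeros of $p$, we can write
\[
\ell(q)=\sum_lc_l\,q(\lambda_l)/p'(\lambda_l).
\]
The $c_l$ are not all equal, since $\sum_lq(\lambda_l)/p'(\lambda_l)=0$ for such $q$. The matrices $P_l=\adj M(\lambda_l)/p'(\lambda_l)$ are the residues of $M^{-1}$. They are nonzero and satisfy
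\[
M(\lambda_l)P_l=P_lM(\lambda_l)=0,\qquad\sum_lc_lP_l=0.
\]
Hence $F(\lambda)=\sum_lc_l(\lambda-\lambda_l)^{-1}P_l$ behaves like $\lambda^{-2}T+O(\lambda^{-3})$ at infinity, for some matrix $T$. The functions $MF$ and $FM$ are entire and tend to $T$, so both equal $T$. Therefore $TM=MFM=MT$, that is, $T$ commutes with $K$ and $R$. By irreducibility, $T$ is a scalar $c$. Then $F=cM^{-1}$ and $c_l=c$ for all $l$, a contradiction.
\end{proof}

Call $(k,p)\in\cP$ \emph{resonant} if, for some $0<r<n$, the polynomial $p$ has a real monic factor $p_1$ of degree $2r$ such that $p_1(0)$ is a product of $r$ of the entries of $k$. Let $\cG$ be the open dense subset of $\cP$ consisting of the nonresonant pairs for which $p$ has simple zeros.

\begin{theorem}\label{t5.2}
The realizable pairs in $\cG$ form a union of connected components of $\cG$. Moreover, $\Phi^{-1}(\cG)$ is dense, so the set of all realizable pairs is the closure of this union in $\cP$.
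\end{theorem}
\begin{proof}
If $(k,R)$ is reducible, then $M_R$ is an orthogonal direct sum of two pencils, and $\Phi(k,R)$ is resonant. By Lemma \ref{l5.1}, the realizable pairs therefore form an open subset of $\cG$. This subset is also closed in $\cG$.

The pair $(k,R)$ is irreducible whenever the $k_j$ are distinct and no entry of $R$ vanishes. The discriminant of $p_R$ is a polynomial in $(k,R)$ that is not identically zero. So Lemma \ref{l5.1} applies on an open dense set. There $\Phi$ is an open map, and hence $\Phi^{-1}(\cG)$ is dense.
\end{proof}

Each resonance is a linear relation between the numbers $\log k_j$ and $\log|z_l|$. Apart from collisions of zeros, realizability can thus change only across these hyperplanes. We now determine the relevant ones for overdamped systems.

Following Duffin \cite{Du55}, we say that \eqref{1.1} is \emph{overdamped} if $M_R(-c)<0$ for some $c>0$. This implies $R>0$. Each ordered eigenvalue of $M_R(\lambda)$ then vanishes somewhere in $(-c,0)$ and somewhere in $(-\infty,-c)$. Consequently,
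\begin{equation}\label{5.1}
p_R(\lambda)=\prod_{j=1}^n(\lambda+\alpha_j)(\lambda+\beta_j),\qquad0<\alpha_1\le\dots\le\alpha_n<\beta_1\le\dots\le\beta_n,
\end{equation}
and $M_R<0$ on all of $(-\beta_1,-\alpha_n)$. In this situation we call $(\alpha,\beta,k)$ an \emph{overdamped triple}.

\begin{lemma}\label{l5.3}
$(i)$ A limit $(\alpha,\beta,k)$ of overdamped triples, with positive entries and $\alpha_n<\beta_1$, is an overdamped triple.\\
$(ii)$ If $(\alpha,\beta,k)$ is an overdamped triple and $t>\alpha_n/\beta_1$, then $(\alpha,t\beta,tk)$ is an overdamped triple.
\end{lemma}
\begin{proof}
$(i)$ By \eqref{2.3}, a subsequence of the damping matrices converges to some $R$, and $p_R$ is given by \eqref{5.1}. For $\alpha_n<c<\beta_1$, the matrix $M_R(-c)$ is nonpositive and invertible, hence negative.

$(ii)$ Call a triple \emph{generic} if the $\alpha_j$ are distinct, the $\beta_j$ are distinct, and
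\begin{equation}\label{5.2}
\prod_{j\in\sI}\alpha_j\prod_{j\in\sJ}\beta_j\ne\prod_{j\in\sL}k_j\quad\text{whenever }0<|\sI|=|\sJ|=|\sL|<n.
\end{equation}
A direct summand of size $r$ of an overdamped pencil is overdamped, so it carries exactly $r$ of the $\alpha_j$ and $r$ of the $\beta_j$. An overdamped pencil with a generic triple is therefore irreducible.

Suppose first that $(\alpha,\beta,k)$ is generic. Then $(\alpha,s\beta,sk)$ is generic for every $s>\alpha_n/\beta_1$, because \eqref{5.2} is invariant under this scaling. Consider the set of $s\in(\alpha_n/\beta_1,\infty)$ for which this triple is overdamped. It contains $1$ and is closed by $(i)$. It is open by Lemma \ref{l5.1}, since being overdamped is an open condition on $(k,R)$. Hence it contains $t$.

By the density statement in Theorem \ref{t5.2}, every overdamped triple is a limit of generic ones. An application of $(i)$ completes the proof.
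\end{proof}

Letting $t\to\infty$ in Lemma \ref{l5.3}\,$(ii)$ decouples the slow and fast zeros. This gives the second principal result. The sets $T^n_r$ of Horn triples are defined in Appendix \ref{sA}.

\begin{theorem}\label{t5.4}
Assume Hypothesis \ref{h2.1} and let $0<\alpha_1\le\dots\le\alpha_n<\beta_1\le\dots\le\beta_n$. The following assertions are equivalent.\\
$(i)$ There is a real symmetric $R>0$ for which \eqref{1.1} is overdamped and \eqref{5.1} holds.\\
$(ii)$ There are positive definite matrices $P$ and $S$, with eigenvalues $\alpha$ and $\beta$, such that $SP$ has the eigenvalues $k$.\\
$(iii)$ $\prod_jk_j=\prod_j\alpha_j\beta_j$, and
\begin{equation}\label{5.3}
\prod_{j\in\sL}k_j\ge\prod_{j\in\sI}\alpha_j\prod_{j\in\sJ}\beta_j,\qquad(\sI,\sJ,\sL)\in T^n_r,\ 1\le r<n.
\end{equation}
\end{theorem}
\begin{proof}
Items $(ii)$ and $(iii)$ are equivalent by Theorem \ref{tA.2}. By Lemma \ref{l2.4}\,$(i)$, item $(i)$ says that $(\alpha,\beta,k)$ is an overdamped triple.

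Assume $(i)$. By Lemma \ref{l5.3}\,$(ii)$, for each $t\ge1$ there is a self-adjoint $S_t$ with
\begin{equation}\label{5.4}
\det\big(\lambda^2+\lambda tS_t+tK\big)=\prod_j(\lambda+\alpha_j)(\lambda+t\beta_j).
\end{equation}
Substituting $\lambda=t\nu$ gives
\[
\det\big(\nu^2+\nu S_t+K/t\big)=\prod_j(\nu+\alpha_j/t)(\nu+\beta_j).
\]
By \eqref{2.3}, $S_t$ is bounded, so $S_t\to S$ along a sequence $t\to\infty$. The last identity shows that $S$ has the eigenvalues $\beta$. Dividing \eqref{5.4} by $t^n$ and passing to the limit gives
\[
\det(\lambda S+K)=\det S\,\prod_j(\lambda+\alpha_j).
\]
Hence $P=S^{-1/2}KS^{-1/2}$ has the eigenvalues $\alpha$. Since $SP$ is similar to $K$, $(ii)$ holds.

Assume $(ii)$. After a unitary conjugation, $K=S^{1/2}PS^{1/2}$. Consider the pencil $N_t(\lambda)=\lambda^2+\lambda tS+tK$, and fix $c\in(\alpha_n,\beta_1)$. For large $t$,
\[
N_t(-c)=c^2+tS^{1/2}(P-c)S^{1/2}<0.
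\]
So $N_t$ is overdamped. Write its triple as $(\alpha^{(t)},t\beta^{(t)},tk)$. As $t\to\infty$,
\[
t^{-1}N_t(\lambda)\to\lambda S+K,\qquad t^{-2}N_t(t\nu)\to\nu^2+\nu S.
\]
By Hurwitz's theorem, $\alpha^{(t)}\to\alpha$ and $\beta^{(t)}\to\beta$. In particular, $\alpha^{(t)}_n<\beta^{(t)}_1$ for large $t$. Lemma \ref{l5.3}\,$(ii)$, with the factor $1/t$, shows that $(\alpha^{(t)},\beta^{(t)},k)$ is an overdamped triple. Lemma \ref{l5.3}\,$(i)$ now yields assertion $(i)$.
\end{proof}

\begin{example}\label{e5.5}
Let $n=2$, $k_1<k_2$, and $p=\prod_{l=1}^4(\lambda+z_l)$ with $0<z_1<\dots<z_4$ and $p(0)=k_1k_2$. Comparing coefficients in $p=p_R$ determines $R_{11}$ and $R_{22}$, and leaves the condition
\[
(k_2-k_1)^2|R_{12}|^2=(\tr K-\tau_1)(\tr K-\tau_2)(\tr K-\tau_3),
\]
where
\[
\tau_1=z_1z_4+z_2z_3<\tau_2=z_1z_3+z_2z_4<\tau_3=z_1z_2+z_3z_4.
\]
Thus $(k,p)$ is realizable if and only if $\tr K\in[\tau_1,\tau_2]\cup[\tau_3,\infty)$. The first interval is the one given by \eqref{5.3}. The second comes from systems that have four real eigenvalues but are not overdamped.
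\end{example}

\begin{remark}\label{r5.6}
Locating the boundary of an eigenvalue problem among reducible pairs goes back to Horn \cite{Ho62}. Two eigenvalue problems are compared by a deformation in \cite{AMW01}, and Speyer \cite{Sp05} relates Horn's problem to determinantal plane curves. We are not aware of an earlier occurrence of the full system \eqref{5.3} for quadratic pencils.
\end{remark}

\section{The Optimal Decay Rate. The Case $R\ge0$}\label{s6}

A self-adjoint damping is nonnegative precisely when $iQ_{A,R}$ is accretive, that is, when the energy never increases. The optimal dampings of Theorem \ref{t3.1} need not have this property. The obstruction comes from the argument of $p_R$ on the imaginary axis.

\begin{lemma}\label{l6.1}
Assume Hypothesis \ref{h2.1}, $R\ge0$, and $\mu(R)>0$. Let $\varphi(s)$, $s\ge0$, be the continuous argument of $p_R(is)$ with $\varphi(0)=0$. Then, for $s>0$,
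\begin{gather}
\tfrac\pi2\,\#\{j\,|\,\omega_j\le s\}\le\varphi(s)\le\tfrac\pi2\big(n+\#\{j\,|\,\omega_j<s\}\big),\label{6.1}\\
\varphi(s)\le2n\arctan(s/\mu(R)).\label{6.2}
\end{gather}
\end{lemma}
\begin{proof}
Since $p_R$ has no imaginary zeros, $\varphi(s)$ depends continuously on $R$. For \eqref{6.1} we may therefore assume $R>0$. Let $h_j(s)$ be the eigenvalues of $(sR)^{-1/2}(K-s^2)(sR)^{-1/2}$. Then
\[
p_R(is)=\det(sR)\prod_j(h_j(s)+i).
\]
As $h_j(s)\to+\infty$ for $s\downarrow0$, we have $\varphi(s)=\sum_j\arg(h_j(s)+i)$ with all arguments in $(0,\pi)$. By Sylvester's law of inertia, the $h_j(s)$ have the same signs as the numbers $\omega_j^2-s^2$. This proves \eqref{6.1}.

A conjugate pair $a\pm iy$ among the $z_l$ contributes
\[
\arctan((s+y)/a)+\arctan((s-y)/a)
\]
to $\varphi(s)$. This is nonincreasing in $y\ge0$, hence at most $2\arctan(s/a)$. A real $z_l=a$ contributes $\arctan(s/a)$. Since $a\ge\mu(R)$ in both cases, \eqref{6.2} follows.
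\end{proof}

\begin{theorem}\label{t6.2}
Assume Hypothesis \ref{h2.1} and $R\ge0$. Then
\begin{equation}\label{6.3}
\mu(R)\le\omega_j\cot\big(j\pi/(4n)\big),\quad1\le j\le n.
\end{equation}
If $j$ divides $n$, in particular if $j=1$, equality holds for suitable $K$ and $R$.
\end{theorem}
\begin{proof}
We may assume $\mu(R)>0$. Lemma \ref{l6.1} with $s=\omega_j$ gives $j\pi/2\le2n\arctan(\omega_j/\mu(R))$, which is \eqref{6.3}.

Let $E$ and $O$ be the even and odd parts of $(\lambda+1)^{2n}$. Then $(O/E)(is)=i\tan(2n\arctan s)$. Setting $\nu_l=\tan((2l-1)\pi/(4n))$ and comparing poles and residues, one finds
\[
E(\lambda)=\prod_{l=1}^n(\lambda^2+\nu_l^2),\qquad\frac{O(\lambda)}{E(\lambda)}=\sum_{l=1}^n\frac{b_l^2\lambda}{\lambda^2+\nu_l^2},\qquad b_l^2=\frac{1+\nu_l^2}{n}.
\]
Take $K=\diag(\nu_l^2)$ and $R=bb^\top$. Then $p_R=E(1+O/E)=(\lambda+1)^{2n}$, so $\mu(R)=1=\nu_1\cot(\pi/(4n))$. For a general divisor $j$, take the direct sum of $j$ copies of this system in dimension $n/j$.
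\end{proof}

In the opposite direction, the constraint $R\ge0$ costs nothing when the frequencies lie in a fixed band, however many there are.

\begin{theorem}\label{t6.3}
Assume Hypothesis \ref{h2.1} and $\omega_n\le\sqrt3\,\omega_1$. Then there is a real symmetric $R>0$ with $\mu(R)=g$.
\end{theorem}
\begin{proof}
By scaling, assume $g=1$. We prove the following claim by induction on $n$.

\emph{Consider a list of $n$ positive numbers with product $1$ and mutual ratios at most $\sqrt3$, and a distinguished member $a$ of the list. Then there is a real $A$ with these singular values such that $\sigma(A)=\{1\}$ and $R=A+A^\top>0$. Moreover, $A^\top A$ has a real unit eigenvector $x$ for the eigenvalue $a^2$ with}
\[
y:=2a\,(x,R^{-1}x)\le\sqrt3.
\]
The theorem then follows from \eqref{2.1}, after an orthogonal conjugation.

If $a=1$, which includes the case $n=1$, take the direct sum of the $1\times1$ matrix $1$ and a matrix for the remaining list. Then $y=1$.

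If $a\ne1$, the list has a member $b$ on the other side of $1$. Replace $a$ and $b$ by the single distinguished member $ab$, which lies between them. Let $A',R',x',y'$ belong to this shorter list, and set
\[
A=\begin{pmatrix}1&t\,x'^\top\\0&A'\end{pmatrix},\qquad t=\big[(1-a^2)(b^2-1)\big]^{1/2}.
\]
Clearly $\sigma(A)=\{1\}$. On the span of $(1,0)$ and $(0,x')$, the matrix $A^\top A$ acts as $\left(\begin{smallmatrix}1&t\\t&t^2+a^2b^2\end{smallmatrix}\right)$, whose eigenvalues are $a^2$ and $b^2$. On the orthogonal complement it acts as $A'^\top A'$. So $A$ has the required singular values, and $x$ is a multiple of $(t,(a^2-1)x')$.

Put $\chi=(x',R'^{-1}x')=y'/(2ab)$, $\xi=|\log a|$, and $\eta=|\log b|$. Then $\xi+\eta\le\log\sqrt3$, so $\sinh(\xi+\eta)\le1/\sqrt3$. Moreover,
\[
t^2\chi/2=y'\sinh\xi\,\sinh\eta<1.
\]
Hence the Schur complement $2-t^2\chi$ of $R'$ in $R$ is positive, and $R>0$. Block inversion of $R$ gives
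\[
(x,R^{-1}x)=\frac{b^2-1+2\chi b^2(1-a^2)}{(b^2-a^2)(2-t^2\chi)},
\]
that is,
\[
y=\frac{\sinh\eta+y'\sinh\xi}{\sinh(\xi+\eta)\,(1-y'\sinh\xi\,\sinh\eta)}.
\]
This is increasing in $y'$, so it suffices to check $y\le\sqrt3$ for $y'=\sqrt3$. We use $\sinh(\xi+\eta)\ge\sinh\xi+\cosh\xi\,\sinh\eta$, together with $\sinh(\xi+\eta)\le1/\sqrt3$ and $e^{\xi}\le\sqrt3$, to obtain
\begin{align*}
\sqrt3\sinh(\xi+\eta)\big(1-\sqrt3\sinh\xi\,\sinh\eta\big)
&\ge\sqrt3\sinh\xi+\sqrt3\,(\cosh\xi-\sinh\xi)\sinh\eta\\
&\ge\sqrt3\sinh\xi+\sinh\eta.
\end{align*}
This proves the claim.
\end{proof}

\begin{remark}\label{r6.4}
$(i)$ We do not claim that $\sqrt3$ is optimal, but it cannot be replaced by any number larger than $e^{\pi/2}$. Indeed, let $\omega_1<\omega_2=\dots=\omega_n$, and suppose $R\ge0$ and $\mu(R)=g$. Then $\varphi(s)=2n\arctan(s/g)$, and the upper bound in \eqref{6.1} at $s=\omega_n$ gives
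\[
\frac{\omega_n}{\omega_1}=\Big(\frac{\omega_n}{g}\Big)^n\le\tan^n\Big(\frac\pi4+\frac\pi{4n}\Big)\longrightarrow e^{\pi/2}\quad\text{as }n\to\infty.
\]
$(ii)$ The extremal system in the proof of Theorem \ref{t6.2} is an instance of the inverse problem for rank-one damping, which was solved by Veseli\'c \cite{Ve88}.
\end{remark}

\appendix
\section{Three Theorems from Matrix Analysis}\label{sA}

We collect the results quoted above, with all lists arranged in increasing order.

\begin{theorem}[\cite{We49}, \cite{Ho54}]\label{tA.1}
Let $0<\omega_1\le\dots\le\omega_n$ and let $z_1,\dots,z_n\in\bbC$ with $|z_1|\le\dots\le|z_n|$. There is a complex $n\times n$ matrix with singular values $\omega_j$ and eigenvalues $z_j$ if and only if \eqref{4.1} holds.
\end{theorem}

The sets $T^n_r$ are defined recursively. Let $\sI=\{i_1<\dots<i_r\}$, $\sJ=\{j_1<\dots<j_r\}$, and $\sL=\{l_1<\dots<l_r\}$ be subsets of $\{1,\dots,n\}$. Then $(\sI,\sJ,\sL)\in T^n_r$ if
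\[
\sum_{m=1}^r(i_m+j_m-l_m)=\frac{r(r+1)}2
\]
and, for all $q<r$ and $(\sI',\sJ',\sL')\in T^r_q$,
\[
\sum_{m\in\sI'}i_m+\sum_{m\in\sJ'}j_m\le\sum_{m\in\sL'}l_m+\frac{q(q+1)}2.
\]

\begin{theorem}[\cite{Kl98}, \cite{Kl00}, \cite{KT99}; see also \cite{Fu00}]\label{tA.2}
Let $\alpha,\beta,k$ be nondecreasing lists of $n$ positive numbers. There are positive definite complex matrices with eigenvalues $\alpha$ and $\beta$ whose product has the eigenvalues $k$ if and only if $\prod_jk_j=\prod_j\alpha_j\beta_j$ and \eqref{5.3} holds.
\end{theorem}

\begin{theorem}[\cite{HV07}, \cite{LPR05}]\label{tA.3}
Let $f(x,y,z)$ be a real homogeneous polynomial of degree $n$ with $f(1,0,0)=1$. Suppose that $f(\cdot,y,z)$ has only real zeros for all real $y,z$. Then $f(x,y,z)=\det(x+yB+zC)$ for some real symmetric $n\times n$ matrices $B$ and $C$.
\end{theorem}

\end{document}
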